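\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Liet}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\To}{\mathrm{T}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}

\title{The quantum representations of the modular group\\ from one Gaussian integral}
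\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Charles' theorem that, in the quantum Chern-Simons theory of the torus, the modular group acts by Fourier integral operators. The Schwartz kernels are obtained exactly, as periodized Gaussians. Since a Gaussian kernel commutes with the Heisenberg translations, it is enough to test it on a single function. The same computation gives the characters of the hyperbolic elements, with no remainder.
\end{abstract}

Let $G$ be a compact, simple and simply connected Lie group. For each level $k$, Chern-Simons theory provides a representation of a double cover of $\Sl(2,\Z)$ on a space of theta functions. The main result of Charles' paper \cite{Ch}, Theorem 9.1 there, asserts that as $k\to\infty$ each group element acts as a Fourier integral operator, and computes its symbol.\footnote{Statements of \cite{Ch} are numbered as in the arXiv preprint of May 2010.} From it and from the Lefschetz formula of \cite{ChL}, Charles derives the asymptotics of the invariants of hyperbolic torus bundles. These had been found by Jeffrey \cite{Je}, in a smaller range of cases, with Gauss sum reciprocity.

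The difficult point is to describe the map $\Psi$ that sends the theta functions of one complex structure to those of another. In \cite{Ch} its kernel is expanded in an orthogonal basis, which produces a triple lattice sum. Two families of terms are estimated and removed, Poisson summation is applied to the others, and a third family is removed.

We go the other way. We start from a Gaussian kernel on the universal cover of the phase space and check that it acts as $\Psi$. Each theta function is a sum of Heisenberg translates of one function $s^k$, and the Gaussian kernel commutes with these translations. So only its action on $s^k$ has to be computed, and this integral splits into two standard ones. This is Proposition \ref{prop:key}. Periodizing the kernel then gives Charles' theorem, with a constant amplitude and an exponentially small remainder (Theorem \ref{theo:main}). The proof needs no orthogonality relation, no Poisson summation and no transformation formula for theta functions. The characters follow without stationary phase.

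The objects involved are known, and our contribution is the shortcut. Writing theta functions as sums of Heisenberg translates is classical \cite{Mu}. So are the Gaussian kernels on a symplectic vector space, see Folland \cite[Chapter 4]{Fo} and Kirwin-Wu \cite{KW}; the expression (\ref{eq:G}) below is the local model of \cite[Lemma 8.3]{Ch}. The closest works on tori are those of Zelditch \cite{Ze} and Baier-Mour\~ao-Nunes \cite{BMN}, who identify the quantized automorphisms and the map $\Psi$, respectively, with rescaled orthogonal projections. One could reach the kernel from there, by periodizing two Bergman kernels and composing them; our argument skips the identification and the composition. Zelditch also obtains an exact trace formula by unfolding a periodized kernel, and we borrow this idea in Section \ref{sec:trace}. For general K\"ahler manifolds there are results of the same kind, proved with microlocal analysis or Bergman kernel expansions \cite{ChM,Io}. No result from any of these papers is used in the proofs.

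Section \ref{sec:char} states the character formula, and Section \ref{sec:quant} recalls the definitions. The integral formula for $\Psi$ is proved in Section \ref{sec:gauss}. Section \ref{sec:asympt} deduces the main theorem and the character formula. An appendix checks the matrices of the generators.

\section{The character formula}\label{sec:char}

Let $\To=\Liet/\La$ be a maximal torus of $G$, $n$ its dimension, $m$ the integer part of $n/2$, $W$ the Weyl group and $\Alc$ the open fundamental alcove. The basic inner product $B$ makes $\La$ an even lattice and identifies the dual lattice $\La^*$ with a lattice of $\Liet$. We extend $B$ bilinearly to $\Liet\otimes\C$ and abbreviate $B(u,u)$ to $B(u)$.

A matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sl(2,\R)$ acts on the upper half-plane $\Hp$ by
\[
A\tau=\frac{a\tau-b}{j(A,\tau)},\qquad j(A,\tau)=d-c\tau .
\]
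Let $\Gamma_2$ be the group of pairs $(A,e)$, where $A\in\Sl(2,\Z)$ and $e$ is a continuous square root of $j(A,\cdot)^n$ on $\Hp$. The product is $(A,e)(A',e')=(AA',(e\circ A')e')$. For even $n$, we embed $\Sl(2,\Z)$ in $\Gamma_2$ by taking $e=j(A,\cdot)^m$. For odd $n$, $\Gamma_2$ is the metaplectic cover of $\Sl(2,\Z)$.

For each integer $k\geqslant1$, the quantum representation $R^{\alt}$ of $\Gamma_2$ has a basis indexed by $\Alc\cap k^{-1}\La^*$. With $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the matrices of $(S,e)$ and $(T,1)$ are
\begin{equation}\label{eq:st}
s_{\la\mu}=\frac{e(i)\,k^{-n/2}}{\Vol(\Liet/\La)}\sum_{w\in W}\det(w)\,e^{-2i\pi kB(\la,w\mu)},
\qquad t_{\la\mu}=\delta_{\la\mu}\,e^{i\pi kB(\mu)} .
\end{equation}

If $g=A\otimes w$ acts on $\Liet^2=\R^2\otimes\Liet$ and fixes the class $x\in\To^2$ of $(p,q)$, put
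\[
\theta(g,x)=\pi\bigl(B(\mu,p)-B(\ga,q)+B(\ga,\mu)\bigr),\qquad(\ga,\mu)=g(p,q)-(p,q).
\]

\begin{theo}\label{theo:trace}
Let $(A,e)\in\Gamma_2$ with $|\tr A|>2$. For every $k\geqslant 1$,
\[
\tr R^{\alt}(A,e)=\frac{\kappa}{|W|}\sum_{w\in W}\ \sum_{\substack{x\in\To^2\\(A\otimes w)x=x}}
\det(w)\,\frac{e^{ik\theta(A\otimes w,x)}}{|\det(\id-A\otimes w)|^{1/2}} .
\]
If $n$ is even and $e=j(A,\cdot)^m$, then $\kappa=\sgn(\tr A)^m$. If $n$ is odd, then $\kappa=\sgn(\tr A)^m\,i^{\ind(A,e)}$, where $\ind(A,e)\in\Z/4\Z$ is the index recalled in Section \ref{sec:trace}.
\end{theo}

This is \cite[Theorem 1.1]{Ch} without its $O(k^{-1})$ term, and with two misprints corrected. The sign is printed there as $(-1)^{2\epsilon m}$, where $(-1)^\epsilon=\sgn(\tr A)$, whereas Lemma 9.6 of that paper gives $i^{2\epsilon m}$, as we do. The factor $e(i)$ of (\ref{eq:st}) is printed as $i^m$, whereas the construction gives $(-i)^m$ for even $n$ and $\pm e^{-i\pi n/4}$ for odd $n$.

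\section{Quantization}\label{sec:quant}

This section only fixes the setting, which is that of \cite{Ch}.

\subsection{The prequantum bundle}

On $V=\Liet^2$, with points $x=(p,q)$, consider the symplectic form
\[
\om(x,x')=2\pi\bigl(B(p,q')-B(q,p')\bigr)
\]
and the Liouville measure $dx=(2\pi)^n\,dp\,dq$. The prequantum bundle of $V$ is $V\times\C$ with the connection $d-\frac i2\om(x,dx)$. Sections of its $k$-th power are functions, on which the Heisenberg translations act by
\[
(U_vf)(x)=e^{\frac{ik}2\om(v,x)}f(x-v),\qquad v\in V .
\]
For $\la=(\la_1,\la_2)\in\La^2$, let $\nu(\la)=(-1)^{B(\la_1,\la_2)}$. Then
$\la\cdot(x,u)=(x+\la,\nu(\la)e^{\frac i2\om(\la,x)}u)$
is an action of $\La^2$ on $V\times\C$, whose quotient is the prequantum bundle $L\to\To^2$. So the sections of $L^k$ are the functions on $V$ fixed by all the $\nu(\la)^kU_\la$.

For $A\in\Sl(2,\Z)$ and $w\in W$, the map $g=A\otimes w$ preserves $\om$, $\La^2$ and, because $\La$ is even, $\nu$. Hence $(x,u)\mapsto(gx,u)$ induces an automorphism of $L$ preserving the metric and the connection, called the prequantum lift of $g$.

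\subsection{Theta functions}

Each $\tau\in\Hp$ defines a complex structure on $V$, with coordinate $\zeta_\tau=p+\tau q$. The section
\[
s_\tau=e^{i\pi B(\zeta_\tau,q)},\qquad |s_\tau|=e^{-\pi\im\tau\,B(q)},
\]
is holomorphic, since $\nabla s_\tau=2i\pi B(d\zeta_\tau,q)s_\tau$. So the holomorphic sections at level $k$ are the $h(\zeta_\tau)s_\tau^k$ with $h$ entire. The translations preserve them, because
\begin{equation}\label{eq:Us}
U_{(\alpha,\beta)}s_\tau^k=e^{i\pi kB(\alpha+\tau\beta-2\zeta_\tau,\,\beta)}\,s_\tau^k .
\end{equation}
Let $\Hi_\tau$ be the space of holomorphic sections of $L^k$ over $\To^2$. It has the basis
\begin{equation}\label{eq:theta}
\vartheta^\tau_\mu=\sum_{\ga\in\mu+\La}U_{(0,\ga)}s_\tau^k,\qquad\mu\in k^{-1}\La^*/\La .
\end{equation}
Indeed, $h(\zeta_\tau)s_\tau^k$ is invariant under $\La\times0$ if and only if $h$ is $\La$-periodic. By (\ref{eq:Us}), the Fourier series of $h$ then writes this section uniquely as $\sum_{\ga\in k^{-1}\La^*}c_\ga U_{(0,\ga)}s_\tau^k$. Invariance under $0\times\La$ means that $c_\ga$ is $\La$-periodic. Note that the sum of the moduli of the terms of (\ref{eq:theta}) is bounded on $V$.

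Define $\Psi_{\tau_1,\tau_2}:\Hi_{\tau_1}\to\Hi_{\tau_2}$ by $\Psi_{\tau_1,\tau_2}\vartheta^{\tau_1}_\mu=\vartheta^{\tau_2}_\mu$.

\subsection{The modular action}

For $g=A\otimes w$ with $A\in\Sl(2,\R)$ and $w$ orthogonal, we have
\begin{equation}\label{eq:cov}
\zeta_{A\tau}(gx)=\frac{w\,\zeta_\tau(x)}{j(A,\tau)},\qquad
A\tau_2-\overline{A\tau_1}=\frac{\tau_2-\bar\tau_1}{j(A,\tau_2)\,\overline{j(A,\tau_1)}} .
\end{equation}
So $(A,e)\in\Gamma_2$ defines maps
\[
(A,e)_*:\Hi_\tau\to\Hi_{A\tau},\qquad f\mapsto e(\tau)\,f\circ A^{-1},
\]
compatible with the product of $\Gamma_2$. The operators we study are
\[
R(A,e)=(A,e)_*\circ\Psi_{\tau,A^{-1}\tau}:\Hi_\tau\to\Hi_\tau .
\]
We shall see in Corollary \ref{cor:rep} that they form a representation. The Weyl group acts by $f\mapsto f\circ w^{-1}$, and $w\vartheta^\tau_\mu=\vartheta^\tau_{w\mu}$. It therefore commutes with $\Psi$ and $R$. By definition, $R^{\alt}$ is the restriction of $R$ to the sections satisfying $wf=\det(w)f$.

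In \cite{Ch}, $R$ is called $R_2$ and acts on sections of $L^k\otimes\delta_\tau$. The half-form bundle $\delta_\tau$ has a holomorphic frame $\Omega^{1/2}$ of constant norm, which $(A,e)$ multiplies by $e(\tau)$. We have suppressed this frame. Accordingly, we suppress from Schwartz kernels the holomorphic factor $\Omega^{1/2}\boxtimes\overline\Omega{}^{1/2}/|\Omega^{1/2}|^2$, the norm being that of the source. Symbols then become functions, as in \cite[Section 9.1]{Ch}.

\section{Change of complex structure}\label{sec:gauss}

\subsection{The Gaussian kernel}

Let $\tau_1,\tau_2\in\Hp$ and $D=\tau_2-\bar\tau_1$. For $x,y\in V$, set
\begin{equation}\label{eq:G}
K_{\tau_1,\tau_2}(x,y)=\exp\Bigl(-\frac{i\pi}{D}B\bigl(\zeta_{\tau_2}(x)-\overline{\zeta_{\tau_1}(y)}\bigr)\Bigr)\,s_{\tau_2}(x)\,\overline{s_{\tau_1}(y)} .
\end{equation}
We omit the subscripts when possible. As a section, $K$ is holomorphic in $x$ for $\tau_2$ and antiholomorphic in $y$ for $\tau_1$. Its symmetries appear in a second expression.

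\begin{lem}\label{lem:K}
Let $Q(v)=\frac{i\pi}{D}B\bigl(\zeta_{\tau_2}(v),\overline{\zeta_{\tau_1}(v)}\bigr)$. Then $\re Q$ is positive definite and
\begin{equation}\label{eq:KQ}
K(x,y)=e^{\frac i2\om(y,x)-Q(x-y)} .
\end{equation}
Moreover, for $v\in V$ and $g=A\otimes w$ with $A\in\Sl(2,\R)$ and $w$ orthogonal,
\begin{align}
K(x+v,y+v)&=e^{\frac i2\om(v,x-y)}K(x,y),\label{eq:trans}\\
K_{A\tau_1,A\tau_2}(gx,gy)&=K_{\tau_1,\tau_2}(x,y).\label{eq:inv}
\end{align}
\end{lem}

\begin{proof}
Write $x=(p,q)$, $y=(p',q')$, $X=\zeta_{\tau_2}(x)$ and $Y=\overline{\zeta_{\tau_1}(y)}$. Then
$Q(x-y)=\frac{i\pi}DB(X-Y-Dq',X-Y-Dq)$.
Adding this to the exponent of $K$ leaves
\[
i\pi\bigl(B(Y,q)-B(X,q')+DB(q,q')\bigr)=i\pi\bigl(B(p',q)-B(p,q')\bigr).
\]
This proves (\ref{eq:KQ}), and (\ref{eq:trans}) follows. By (\ref{eq:cov}), $Q$ is unchanged when $(\tau_1,\tau_2,v)$ is replaced by $(A\tau_1,A\tau_2,gv)$, whence (\ref{eq:inv}). For the positivity we may therefore move both points to the imaginary axis, $\tau_1=i\alpha$ and $\tau_2=i\beta$. There $\re Q=\pi(B(p)+\alpha\beta B(q))/(\alpha+\beta)$.
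\end{proof}

\subsection{The integral formula}

Complex powers of numbers with positive real part are taken with the principal branch. The only integral we need is
\begin{equation}\label{eq:gauss}
\int_\Liet e^{-\pi\alpha B(Mp+u)}\,dp=\frac{\alpha^{-n/2}}{|\det M|},
\qquad\re\alpha>0,\quad M\in\operatorname{Gl}(\Liet),\quad u\in\Liet\otimes\C .
\end{equation}
Its value does not depend on $u$: this is clear for real $u$, and the left side is holomorphic in $u$. Put
\[
\varphi(\tau_1,\tau_2)=\Bigl(\frac{\tau_1-\bar\tau_1}{\tau_2-\bar\tau_1}\Bigr)^{n/2}.
\]

\begin{prop}\label{prop:key}
For any $f\in\Hi_{\tau_1}$,
\[
(\Psi_{\tau_1,\tau_2}f)(x)=\Bigl(\frac k{2\pi}\Bigr)^n\varphi(\tau_1,\tau_2)\int_VK^k(x,y)f(y)\,dy .
\]
\end{prop}

\begin{proof}
Denote the right side by $If(x)$. By Lemma \ref{lem:K}, $I$ is defined on all bounded continuous functions, and by (\ref{eq:trans}) it commutes with every $U_v$. It can be applied termwise to (\ref{eq:theta}) by dominated convergence. So it suffices to prove that $Is_{\tau_1}^k=s_{\tau_2}^k$. For $y=(p,q)$,
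\[
K^k(x,y)\,s^k_{\tau_1}(y)=s^k_{\tau_2}(x)\;e^{-\frac{i\pi k}{D}B(p+\bar\tau_1q-\zeta_{\tau_2}(x))}\;e^{-2\pi k\im\tau_1B(q)} .
\]
By (\ref{eq:gauss}), the middle factor has integral $(D/ik)^{n/2}$ with respect to $p$, whatever $q$ and $x$ are. The last factor has integral $(2k\im\tau_1)^{-n/2}$ with respect to $q$. The product of these two numbers and of the factor $(2\pi)^n$ in $dy$ is $(2\pi/k)^n\varphi(\tau_1,\tau_2)^{-1}$.
\end{proof}

\begin{cor}\label{cor:rep}
We have $(A,e)_*\circ\Psi_{\tau_1,\tau_2}=\Psi_{A\tau_1,A\tau_2}\circ(A,e)_*$. Consequently $R$ is a representation of $\Gamma_2$, and the maps $\Psi$ intertwine its realizations for the various $\tau$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:key} and (\ref{eq:inv}), the identity reduces to
\[
e(\tau_2)\,\varphi(\tau_1,\tau_2)=e(\tau_1)\,\varphi(A\tau_1,A\tau_2).
\]
The two sides have the same square by (\ref{eq:cov}). They are continuous and nonzero on $\Hp^2$ and agree for $\tau_1=\tau_2$, so they are equal. The rest follows from $\Psi_{\tau_2,\tau_3}\Psi_{\tau_1,\tau_2}=\Psi_{\tau_1,\tau_3}$.
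\end{proof}

\subsection{Periodization}

The Schwartz kernel of an operator $\Hi_{\tau_1}\to\Hi_{\tau_2}$ is the unique section of $L^k\boxtimes\bar L^k$, holomorphic in $x$ and antiholomorphic in $y$, that represents it by integration over $\To^2$. Define
\begin{equation}\label{eq:N}
\begin{split}
N_{\tau_1,\tau_2}(x,y)&=\sum_{\la\in\La^2}\nu(\la)^ke^{\frac{ik}2\om(\la,x)}K^k(x-\la,y)\\
&=\sum_{\la\in\La^2}\nu(\la)^ke^{\frac{ik}2\om(\la,y)}K^k(x,y+\la).
\end{split}
\end{equation}
The two series converge locally uniformly and agree term by term, by (\ref{eq:trans}). The first shows that $N(\cdot,y)\in\Hi_{\tau_2}$, and the second that $\overline{N(x,\cdot)}\in\Hi_{\tau_1}$. Cutting the integral of Proposition \ref{prop:key} into translates of a fundamental domain produces the second series. Thus \emph{the Schwartz kernel of $\Psi_{\tau_1,\tau_2}$ is exactly $(k/2\pi)^n\varphi(\tau_1,\tau_2)N_{\tau_1,\tau_2}$.}

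\begin{lem}\label{lem:E}
There is a smooth section $E$ of $L\boxtimes\bar L$, independent of $k$, such that
\begin{itemize}
\item $E(x,x)=1$ for $x\in V$, and $|E|<1$ outside the diagonal of $\To^2\times\To^2$;
\item near this diagonal, $E$ is holomorphic in $x$ and antiholomorphic in $y$;
\item for some $\eta>0$, $N-E^k$ and each of its derivatives are $O(e^{-\eta k})$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth $\chi:V\to[0,1]$, equal to $1$ on a ball $\{|v|\leqslant r\}$, whose support is compact and disjoint from its translates by $\La^2\setminus\{0\}$. Define $E$ by the series (\ref{eq:N}) with $k=1$ and with $\chi(x-y)K(x,y)$ in place of $K(x,y)$. This function still satisfies (\ref{eq:trans}), so $E$ is a section of $L\boxtimes\bar L$. At each point, at most one term of the series is nonzero. The first two properties then follow from (\ref{eq:KQ}) and (\ref{eq:G}). Also, with $v_\la=x-y-\la$,
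\[
(N-E^k)(x,y)=\sum_{\la\in\La^2}\nu(\la)^ke^{\frac{ik}2\om(\la,x)}\bigl(1-\chi^k(v_\la)\bigr)K^k(x-\la,y).
\]
Only the terms with $|v_\la|\geqslant r$ contribute. Let $\re Q(v)\geqslant\beta|v|^2$ with $\beta>0$. For $x,y$ in a compact set, the derivatives of order $\ell$ of such a term are bounded by
\[
C_\ell\,k^\ell(1+|\la|)^\ell e^{-k\beta|v_\la|^2}\leqslant
C_\ell\,k^\ell e^{-(k-1)\beta r^2}(1+|\la|)^\ell e^{-\beta|v_\la|^2}.
\]
Summing over $\la$ gives the last property, for any $\eta<\beta r^2$.
\end{proof}

\section{The semi-classical limit}\label{sec:asympt}

\subsection{Fourier integral operators}

We recall the definition of \cite[Section 9.1]{Ch}. Let $\Phi$ be a symplectomorphism of $\To^2$ with a prequantum lift $\Phi_L$. A sequence of endomorphisms of $\Hi_\tau$, $k=1,2,\ldots$, is a Fourier integral operator associated to $\Phi_L$ if its Schwartz kernels have the form
\[
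\Bigl(\frac k{2\pi}\Bigr)^nF^k(x,y)\,f(x,y,k)+O(k^{-\infty}),
\]
subject to the following conditions. The section $F$ of $L\boxtimes\bar L$ has norm less than $1$ outside the graph $\{x=\Phi(y)\}$, and $F(\Phi(y),y)=\Phi_L(u)\otimes\bar u$ for unit vectors $u\in L_y$. The amplitude has an expansion $f_0+k^{-1}f_1+\cdots$ in the $\mathcal C^\infty$ topology. Finally, $\bar\partial F$ and the $\bar\partial f_\ell$ vanish to infinite order along the graph, the complex structure of the second factor being reversed. The symbol is the restriction of $f_0$ to the graph.

\begin{theo}\label{theo:main}
Let $\tau\in\Hp$, $(A,e)\in\Gamma_2$, $w\in W$ and $g=A\otimes w$. Put
\[
\sigma=e(\tau)\Bigl(\frac{A\tau-\overline{A\tau}}{\tau-\overline{A\tau}}\Bigr)^{n/2}.
\]
For every $k$, the Schwartz kernel of $wR(A,e):\Hi_\tau\to\Hi_\tau$ is
\begin{equation}\label{eq:kernel}
\Bigl(\frac k{2\pi}\Bigr)^n\sigma\,N_{A\tau,\tau}(x,gy).
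\end{equation}
These operators form a Fourier integral operator associated to the prequantum lift of $g$, with constant symbol $\sigma$. The amplitude can be taken equal to $\sigma$, and the remainder is then exponentially small with all its derivatives.
\end{theo}

For $w=\id$ this contains Theorem 9.1 of \cite{Ch}, and for $(A,e)=(\id,1)$ it contains Theorem 9.2.

\begin{proof}
By Corollary \ref{cor:rep}, $wR(A,e)f=e(\tau)\Psi_{A\tau,\tau}(f\circ g^{-1})$. Since $\sigma=e(\tau)\varphi(A\tau,\tau)$, the change of variable $y\mapsto gy$ shows that (\ref{eq:kernel}) represents this operator. It is antiholomorphic in $y$ because $g$ is holomorphic from the structure $\tau$ to the structure $A\tau$. So it is the Schwartz kernel.

Now take $F(x,y)=E(x,gy)$, with $E$ given by Lemma \ref{lem:E} for the pair $(A\tau,\tau)$, and $f=\sigma$. The condition on $F$ along the graph reads $F(gy,y)=1$, because the lift of $g$ is $(y,u)\mapsto(gy,u)$. This condition and all the others are given by the lemma.
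\end{proof}

\subsection{Proof of Theorem \ref{theo:trace}}\label{sec:trace}

We have $\tr R^{\alt}(A,e)=|W|^{-1}\sum_w\det(w)\tr(wR(A,e))$. Fix $w$ and let $g=A\otimes w$. Write
\[
A=P\begin{pmatrix}\rho&0\\0&\rho^{-1}\end{pmatrix}P^{-1},\qquad P\in\Sl(2,\R),\quad\rho\in\R,\quad|\rho|\neq1 .
\]
In particular $\id-g$ is invertible. By Corollary \ref{cor:rep} the trace does not depend on $\tau$, so we take $\tau=Pi$. Let $K=K_{A\tau,\tau}$.

\medskip\noindent\emph{Unfolding.}
The trace is the integral of (\ref{eq:kernel}) over the diagonal. With $\mathcal D$ a fundamental domain of $\La^2$,
\[
\tr(wR(A,e))=\Bigl(\frac k{2\pi}\Bigr)^n\sigma\sum_{\la\in\La^2}\int_{\mathcal D}\Bigl(\nu(\la)e^{\frac i2\om(\la,x)}K(x-\la,gx)\Bigr)^kdx .
\]
Write $\la=\xi-g\xi$ and $x=\xi+v$. By (\ref{eq:trans}),
\[
K(x-\la,gx)=K(g\xi+v,g\xi+gv)=e^{-\frac i2\om(\la,v)}K(v,gv).
\]
So the expression in the large parentheses is $K(v,gv)$ times $\nu(\la)e^{\frac i2\om(\la,\xi)}=e^{i\theta(g,\xi)}$. This number is the one by which the lift of $g$ acts on the fiber of $L$ at the fixed point $[\xi]$, so it depends only on $\xi$ modulo $\La^2$. As $\xi$ runs over one class, the sets $\mathcal D-\xi$ tile $V$. Therefore
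\begin{equation}\label{eq:unfold}
\tr(wR(A,e))=\sigma J\sum_{x\in\To^2,\ gx=x}e^{ik\theta(g,x)},\qquad
J=\Bigl(\frac k{2\pi}\Bigr)^n\int_VK^k(v,gv)\,dv .
\end{equation}
Everything converges absolutely, since $|K(v,gv)|=e^{-\re Q(v-gv)}$.

\medskip\noindent\emph{The integral.}
By (\ref{eq:inv}) applied to $P$, we may compute $J$ with $A$ diagonal, $\tau=i$ and $A\tau=\rho^2i$. For $v=(p,q)$, formula (\ref{eq:G}) then reads
\[
K(v,gv)=\exp\Bigl(-\frac{\pi}{1+\rho^2}B\bigl((\id-\rho w)p+i(\id+\rho w)q\bigr)\Bigr)\,e^{-2\pi B(q)} .
\]
As in Proposition \ref{prop:key}, we apply (\ref{eq:gauss}) in $p$ and then in $q$:
\[
J=\frac{\bigl((1+\rho^2)/2\bigr)^{n/2}}{|\det(\id-\rho w)|}
=\frac{|\tr A/2|^{n/2}}{|\det(\id-g)|^{1/2}} .
\]
The second equality holds because $w$ is orthogonal, so that
\[
|\det(\id-g)|=|\det(\id-\rho w)\det(\id-\rho^{-1}w)|=|\rho|^{-n}|\det(\id-\rho w)|^2 .
\]

\medskip\noindent\emph{The phase.}
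For any $\tau\in\Hp$ we have $\sigma^2=\Delta^n$, where $\Delta=j(A,\tau)(A\tau-\overline{A\tau})/(\tau-\overline{A\tau})$. Expanding with (\ref{eq:cov}),
\begin{equation}\label{eq:Delta}
\frac2\Delta=\tr A-i\,\frac{b+(d-a)\re\tau-c|\tau|^2}{\im\tau}.
\end{equation}
The last numerator vanishes on the geodesic joining the two real fixed points of $A$. The point $Pi$ lies on this geodesic, so $\Delta=2/\tr A$ there. Hence $\sigma J=\kappa\,|\det(\id-g)|^{-1/2}$, where $\kappa$ is the value of $\sigma/|\sigma|$ at $Pi$. With (\ref{eq:unfold}), this proves the formula of Theorem \ref{theo:trace}.

It remains to identify $\kappa$. If $n=2m$ and $e=j(A,\cdot)^m$, then $\sigma=\Delta^m$ and $\kappa=\sgn(\tr A)^m$. If $n=2m+1$, then $\sigma=\Delta^mz$ with $z^2=\Delta$. The pair $(A,z)$ is the description of $(A,e)$ as a metaplectic element used in \cite[Section 9.2]{Ch}. By (\ref{eq:Delta}), $z^2$ is never purely imaginary. So there is a unique fourth root of unity closest to $z/|z|$, and by continuity it does not depend on $\tau$. This root is $i^{\ind(A,e)}$, which restates the formula for the index in dimension two given in \cite[Section 9.3]{Ch}. At $\tau=Pi$ the number $z^2$ is real, so the root equals $z/|z|$. Thus $\kappa=\sgn(\tr A)^m\,i^{\ind(A,e)}$. \qed

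\appendix
\section{The matrices of $S$ and $T$}

We check that $R^{\alt}$ has the matrices (\ref{eq:st}). This is the classical computation of \cite{KP}, and it plays no part in Sections \ref{sec:gauss} and \ref{sec:asympt}. By Corollary \ref{cor:rep}, the matrices do not depend on $\tau$. The terms of (\ref{eq:theta}) are
\[
u^\tau_\ga(p,q)=\exp\bigl(i\pi k\,(\tau B(q-\ga)+B(p,q-2\ga))\bigr).
\]
They satisfy $u^\tau_\ga(p-q,q)=e^{i\pi kB(\ga)}u_\ga^{\tau-1}(p,q)$. As $\La$ is even, $e^{i\pi kB(\ga)}$ is constant on $\mu+\La$, so $R(T,1)\vartheta_\mu=e^{i\pi kB(\mu)}\vartheta_\mu$.

For $S$, take $\tau=i$, so that $R(S,e)f(p,q)=e(i)f(q,-p)$. By (\ref{eq:gauss}),
\[
\int_\Liet u^i_\ga(q,-p)\,e^{2i\pi kB(\ga,\ga')}\,d\ga=k^{-n/2}\,u^i_{\ga'}(p,q).
\]
Poisson summation over $\ga\in\mu+\La$ gives
\[
R(S,e)\vartheta_\mu=\frac{e(i)\,k^{-n/2}}{\Vol(\Liet/\La)}\sum_{\mu'\in k^{-1}\La^*/\La}e^{-2i\pi kB(\mu,\mu')}\,\vartheta_{\mu'} .
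\]
The closure of $\Alc$ is a fundamental domain of $W\ltimes\La$. Its interior points have trivial stabilizer, and each of its boundary points is fixed by a reflection. So the sums $\sum_w\det(w)\vartheta_{w\mu}$, for $\mu\in\Alc\cap k^{-1}\La^*$, form a basis of the alternating sections. In this basis the two formulas become (\ref{eq:st}).

\begin{thebibliography}{99}

\bibitem{BMN} T.~Baier, J.~M. Mour\~ao and J.~P. Nunes.
Quantization of abelian varieties: distributional sections and the transition from K\"ahler to real polarizations.
\emph{J. Funct. Anal.}, 258, 2010. arXiv:0907.5324.

\bibitem{Ch} L.~Charles.
Asymptotic properties of the quantum representations of the modular group.
\emph{Trans. Amer. Math. Soc.}, 364:5829--5856, 2012.

\bibitem{ChL} L.~Charles.
A Lefschetz fixed point formula for symplectomorphisms.
\emph{J. Geom. Phys.}, 60:1890--1902, 2010.

\bibitem{ChM} L.~Charles.
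Asymptotic properties of the quantum representations of the mapping class group.
arXiv:1005.3452.

\bibitem{Fo} G.~B. Folland.
\emph{Harmonic analysis in phase space}.
Princeton University Press, 1989.

\bibitem{Io} L.~Ioos.
Geometric quantization of symplectic maps and Witten's asymptotic conjecture.
arXiv:1810.03589.

\bibitem{Je} L.~C. Jeffrey.
Chern-Simons-Witten invariants of lens spaces and torus bundles, and the semiclassical approximation.
\emph{Comm. Math. Phys.}, 147:563--604, 1992.

\bibitem{KP} V.~G. Kac and D.~H. Peterson.
Infinite-dimensional Lie algebras, theta functions and modular forms.
\emph{Adv. Math.}, 53:125--264, 1984.

\bibitem{KW} W.~D. Kirwin and S.~Wu.
Geometric quantization, parallel transport and the Fourier transform.
\emph{Comm. Math. Phys.}, 266, 2006. arXiv:math/0409555.

\bibitem{Mu} D.~Mumford, with M.~Nori and P.~Norman.
\emph{Tata lectures on theta III}.
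Birkh\"auser, 1991.

\bibitem{Ze} S.~Zelditch.
Index and dynamics of quantized contact transformations.
\emph{Ann. Inst. Fourier}, 47:305--363, 1997.

\end{thebibliography}
\end{document}
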